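\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\B}{\mathcal{B}}

\title{The Connectedness Locus for Pairs of Affine Maps on $\R^2$:\\
Regular Closedness in the Orientation-Reversing Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\N$ be the connectedness locus for pairs of planar affine maps with a common diagonal linear part. Rosler proved that a point of $\N$ off the diagonal is either a limit of interior points or isolated, and conjectured that there are no isolated points. We prove this conjecture for eigenvalues of opposite signs. In fact, we determine the topology of this part of the locus: in each of the two quadrants it is the closed region on one side of a simple curve. For eigenvalues of the same sign we confine the possible isolated points to four small regions, in which the conjecture remains open. The proofs use vertical slices of the difference set of the attractor in place of traps.
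\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Let $T$ be a linear contraction of $\R^2$ with a cyclic vector $b$. The iterated function system $\{Tx,\,Tx+b\}$ has the attractor
$$
\Lambda=\Big\{\sum_{n\ge0}a_nT^nb:\ a_n\in\{0,1\}\Big\}.
$$
By a theorem of Hata \cite{Hat85}, $\Lambda$ is connected exactly when $T\Lambda$ meets $T\Lambda+b$. Subtracting two addresses of a common point leads to the class
$$
\B=\Big\{1+\sum_{n\ge1}a_nx^n:\ a_n\in\{-1,0,1\}\Big\}.
$$
If $T$ has distinct real eigenvalues $\gamma,\lambda$, then $\Lambda$ is connected if and only if $(\gamma,\lambda)$ lies in the \emph{connectedness locus}
$$
\N=\{(\gamma,\lambda)\in(-1,1)^2:\ f(\gamma)=f(\lambda)=0\text{ for some }f\in\B\};
$$
see \cite[Proposition~2.4]{SS06}. An area argument supplies the ``trivial part'' of this set.

\begin{lemma}[{\cite[Corollary~2.5]{SS06}}]\label{lem:trivial}
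If $\gamma,\lambda\in(-1,1)$ and $|\gamma\lambda|\ge\frac12$, then $(\gamma,\lambda)\in\N$.
\end{lemma}

Non-real eigenvalues give the better known locus $\mathcal M$, the set of zeros of members of $\B$ in the unit disk. Bandt \cite{Ban02} conjectured that interior points are dense in $\mathcal M\setminus\R$. Calegari, Koch and Walker \cite{CKW17} proved this with their method of traps, and also showed that $\mathcal M$ has infinitely many holes. Density of the interior is now known for any number of equally spaced collinear digits \cite{Esp26a}.

Solomyak \cite[Section~1]{Sol15} proposed the corresponding statement for $\N$: every point off the diagonal should be a limit of interior points. Following Rosler \cite{Ros24}, we call a counterexample an \emph{outlier}. Rosler adapted traps to $\N$ and showed that every outlier is algebraic and isolated in $\N$. He conjectured that $\N$ has no isolated points \cite[Conjecture~7.1]{Ros24}. As far as we know, his theorem is the strongest earlier result on this question.

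Most other work on $\N$ concerns eigenvalues of the same sign. There Solomyak \cite{Sol15} found cusp corners and proved that a large portion of $\N$ is locally connected, Hare and Sidorov \cite{HS17} showed that $\N$ is not simply connected, and Espigul\'e \cite{Esp26b} showed that the closure of the off-diagonal part meets the diagonal in infinitely many components. The case of opposite signs, in which $T$ reverses orientation, was explicitly left aside in \cite{Sol15}. We show that in this case the locus has no outliers and no holes.

Section~\ref{sec:results} states the results and Section~\ref{sec:notation} fixes notation. Section~\ref{sec:slices} describes the method. We apply it to opposite signs in Section~\ref{sec:opposite} and to equal signs in Section~\ref{sec:same}. Section~\ref{sec:questions} discusses what remains open, and Section~\ref{sec:proofs} contains two deferred proofs.

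\section{Summary of the Results}\label{sec:results}

For eigenvalues of opposite signs it is convenient to use their moduli as coordinates. Put
$$
\N_-=\{(\gamma,\rho)\in(0,1)^2:\ (\gamma,-\rho)\in\N\}.
$$
This set is symmetric in $\gamma$ and $\rho$, so it suffices to describe it for $\gamma\le\rho$.

\begin{theorem}\label{thm:main}
There is a continuous function $\varrho:(\frac12,1)\to(\frac12,1)$ such that, for $0<\gamma\le\rho<1$,
$$
(\gamma,\rho)\in\N_-\iff \gamma>\tfrac12\ \text{ and }\ \rho\ge\varrho(\gamma).
$$
The boundary of $\N_-$ in $(0,1)^2$ is a simple curve running from $(\frac12,1)$ to $(1,\frac12)$, and $\N_-$ is homeomorphic to a closed half-plane. In particular, $\N_-$ is regular closed, connected, locally connected and simply connected, and $\N$ has no outliers and no isolated points with $\gamma\lambda<0$.
\end{theorem}

The main step is to replace one of the two equations defining $\N_-$ by an inequality.

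\begin{theorem}\label{thm:criterion}
Let $\frac12<\gamma\le\rho<1$. Then $(\gamma,\rho)\in\N_-$ if and only if some $f\in\B$ satisfies $f(\gamma)=0$ and $f(-\rho)\le0$.
\end{theorem}

We also obtain explicit interior points.

\begin{corollary}\label{cor:poly}
If a polynomial in $\B$ has zeros $\gamma\in(0,1)$ and $\lambda\in(-1,0)$, then $(\gamma,\lambda)$ is an interior point of $\N$.
\end{corollary}

The proofs of these three statements use no earlier result on $\N$ except Lemma~\ref{lem:trivial}. For equal signs we combine the same method with results of \cite{Ros24} and \cite{Sol15}. Here we do not prove the conjecture, but we restrict where and how it could fail.

\begin{theorem}\label{thm:outliers}
Up to exchanging the coordinates and changing both signs, every outlier $(\gamma,\lambda)$ satisfies
$$
0.799<\lambda<1,\qquad
0<\gamma-\frac12<\min\Big\{\frac1{10},\ \exp\Big(-\frac1{4\sqrt{1-\lambda}}\Big)\Big\}.
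$$
Moreover, $\lambda$ and $1-\lambda$ are both algebraic units, and $\lambda$ has no Galois conjugate in $(1,\infty)$.
\end{theorem}

\section{Notation and Preliminaries}\label{sec:notation}

\subsection{The Locus}

The class $\B$ is compact under locally uniform convergence in the unit disk, so $\N$ is closed in $(-1,1)^2$. It is invariant under exchanging the coordinates and under $(\gamma,\lambda)\mapsto(-\gamma,-\lambda)$.

No $f\in\B$ has a zero of modulus less than $\frac12$. The only one that vanishes at $\frac12$ is $(1-2x)/(1-x)$, which has no other zero. Hence both coordinates of an off-diagonal point of $\N$ have modulus greater than $\frac12$. Finally, if $f(\gamma)=f(-\gamma)=0$, then the even part of $f$ gives a member of $\B$ vanishing at $\gamma^2$. As observed in \cite{Ros24}, it follows that
\begin{equation}\label{eq:anti}
(\gamma,\gamma)\in\N_-\iff\gamma\ge2^{-1/2}.
\end{equation}

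\subsection{Expansions}

For $\frac12<\gamma<1$ we write
$$
\beta=\frac1\gamma,\qquad M=\frac{\gamma}{1-\gamma}>1,\qquad N=M-1,
$$
and we often use the identity $\beta M=M+1$. An \emph{expansion} of $x$ is a sequence of digits $a_n\in\{-1,0,1\}$ with $x=\sum_{n\ge1}a_n\gamma^n$. Its \emph{remainders} are
$$
x_0=x,\qquad x_n=\beta x_{n-1}-a_n .
$$
They lie in $[-M,M]$. Conversely, any digit sequence for which these numbers stay bounded is an expansion of $x$. The points $\pm M$ have only the constant expansion, and the greedy algorithm gives every $x\in[0,M]$ an expansion with digits $0$ and $1$. The members of $\B$ vanishing at $\gamma$ are exactly the series $1-\sum a_nx^n$ with $(a_n)$ an expansion of $1$.

\section{Overview of the Method of Slices}\label{sec:slices}

We fix one eigenvalue $\gamma$ and study the values that the expansions of $x$ take at the other eigenvalue $\lambda$. Such simultaneous expansions have been used to find interior points of self-affine sets \cite{DJK14,HS16,HS17}, and Baker \cite{Bak20} studied when the vertical slices of these sets contain intervals. We need the stronger property that every slice is a single interval.

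\begin{definition}
Let $1\le G\le M$ and $|x|\le G$. The \emph{slice} $S_G(x)$ is the set of numbers $\sum_{n\ge1}a_n\lambda^n$, where $(a_n)$ runs over the expansions of $x$ with all remainders in $[-G,G]$. A digit $a$ is \emph{admissible} for $x$ if $|\beta x-a|\le G$.
\end{definition}

For $G=M$ these are the vertical slices of $T\Lambda-T\Lambda$, where $T=\operatorname{diag}(\gamma,\lambda)$ and $b=(1,1)$. Since $\beta G\le G+1$, an admissible digit always exists. So the slices are non-empty and compact, $S_G(-x)=-S_G(x)$, and
\begin{equation}\label{eq:pieces}
S_G(x)=\bigcup_{a\text{ admissible}}\lambda\big(a+S_G(\beta x-a)\big).
\end{equation}
We call the sets on the right the \emph{pieces} of $S_G(x)$. If $1\in S_G(1)$, then $(\gamma,\lambda)\in\N$, and for $G=M$ the converse holds too. The next lemma is a standard largest-gap argument.

\begin{lemma}\label{lem:gap}
Suppose that the convex hulls of $S_G(x)$ and $1+S_G(x-1)$ intersect for every $x\in[1-G,G]$. Then every slice $S_G(x)$ is an interval, possibly a single point.
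\end{lemma}

\begin{proof}
A gap of a compact subset of $\R$ is a bounded component of its complement. Let $\Delta<\infty$ be the supremum of the lengths of the gaps of all the slices, with $\Delta=0$ if there are none.

The admissible digits in \eqref{eq:pieces} are consecutive, and by hypothesis the hulls of consecutive pieces intersect. So the hulls of the pieces cover the hull of $S_G(x)$. A gap of $S_G(x)$ therefore meets the hull of some piece. As it misses that piece, it lies in one of its gaps. Hence $\Delta\le|\lambda|\Delta$, and $\Delta=0$.
\end{proof}

When the lemma applies, membership in $\N$ depends only on the endpoints of a slice. These solve an optimization problem, whose dependence on the parameters we can control.

\section{Applying the Method to Opposite Signs}\label{sec:opposite}

In this section $\lambda=-\rho$ with $\frac12<\gamma\le\rho<1$, and $G=M$. Write $S=S_M$ and
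$$
u(x)=\max S(x),\qquad E=\frac{\rho}{1+\rho}.
$$
Then $\min S(x)=-u(-x)$, $u(\pm M)=\mp E$ and $\rho(1-E)=E$. By \eqref{eq:pieces},
\begin{equation}\label{eq:u}
u(x)=\rho\max_{a\text{ admissible}}\big(-a+u(a-\beta x)\big).
\end{equation}

\subsection{The Upper Envelope}

We measure $u$ from the chord joining the endpoints of its graph. Put
$$
\kappa=1+\frac EM=\frac{1+\beta\rho}{1+\rho},\qquad
w_\rho(x)=\frac1\kappa\Big(u(x)+\frac{Ex}M\Big).
$$
Note that
\begin{equation}\label{eq:uw}
u(1)-1=\kappa\,(w_\rho(1)-1).
\end{equation}
Since $E(1+\beta\rho)=\rho\kappa$, equation \eqref{eq:u} becomes $w_\rho=\rho\,\Psi w_\rho$, where
$$
(\Psi v)(x)=\max_{a\text{ admissible}}\Big(\frac xM-a+v(a-\beta x)\Big).
$$
The advantage of this normalization is that $\Psi$ does not depend on $\rho$.

\begin{lemma}\label{lem:monotone}
\begin{enumerate}
\item $w_\rho\ge0$. Equivalently, $u(x)\ge-Ex/M$ for all $|x|\le M$.
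\item If $\rho<\rho'<1$, then $w_{\rho'}\ge(\rho'/\rho)\,w_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota=\inf w_\rho$, which is finite. If $x\le0$, the digit $-1$ is admissible and gives
$$
w_\rho(x)\ge\rho\,(1+x/M+\iota)\ge\rho\iota.
$$
If $0\le x\le\gamma$, the digit $0$ gives $w_\rho(x)\ge\rho\iota$. If $x>\gamma$, use the digit $1$ and then apply the first estimate at $x'=1-\beta x<0$. Since $1+x'/M=\beta(1-x/M)$, we get
$$
w_\rho(x)\ge\rho\,(\beta\rho-1)(1-x/M)+\rho^2\iota\ge\rho^2\iota .
$$
Thus $\iota\ge\min\{\rho\iota,\rho^2\iota\}$, which forces $\iota\ge0$.

For the second part, $\rho'\Psi$ is an order-preserving contraction on the bounded functions on $[-M,M]$, with fixed point $w_{\rho'}$. By the first part, $\rho'\Psi w_\rho=(\rho'/\rho)w_\rho\ge w_\rho$. So the iterates of $w_\rho$ under $\rho'\Psi$ increase to $w_{\rho'}$, and the first of them is $(\rho'/\rho)w_\rho$.
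\end{proof}

Near $x=M$ we need sharper bounds. For $0\le r\le2M$ put $\omega(r)=u(M-r)+E$. Substituting $a_n=1-d_n$ shows that
\begin{equation}\label{eq:omega}
\omega(r)=\max\Big\{d_1\rho-d_2\rho^2+d_3\rho^3-\cdots\ :\ d_n\in\{0,1,2\},\ \sum_{n\ge1}d_n\gamma^n=r\Big\}.
\end{equation}
We compare $\omega$ with the power function
$$
p(r)=2E\Big(\frac r{2M}\Big)^{\theta},\qquad\theta=\frac{\log\rho}{\log\gamma}\in(0,1].
$$
On $[0,\infty)$ this function is increasing, concave and subadditive, and $p(\gamma r)=\rho\,p(r)$. The upper bound in the next lemma is a form of the description of the convex hull of $\Lambda$ in \cite{HS16,Ros24}.

\begin{lemma}\label{lem:tip}
For $0\le r\le2M$,
$$
p(r)\le\omega(r)\le\frac{p\big((1+\gamma)r\big)}{1-\rho}.
$$
\end{lemma}

\begin{proof}
\emph{Lower bound.} Lemma~\ref{lem:monotone} gives $\omega(r)\ge Er/M$. Prefixing the two digits $d,0$ to a sequence in \eqref{eq:omega} gives
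\begin{equation}\label{eq:prefix}
\omega(d\gamma+\gamma^2r)\ge d\rho+\rho^2\omega(r),\qquad d\in\{0,1\}.
\end{equation}
By the case $d=0$, it suffices to treat $r_0\le r\le2M$, where $r_0=2M\gamma^2>\gamma$.

If $r\ge2\gamma$, then the digit $-1$ is admissible for $M-r$. Since $u\ge-E$ everywhere, \eqref{eq:u} gives $u(M-r)\ge\rho(1-E)=E$. So $\omega(r)\ge2E\ge p(r)$.

If $r_0\le r<2\gamma$, then $(r-\gamma)/\gamma^2\in(0,2M)$, and \eqref{eq:prefix} with $d=1$ gives
$$
\omega(r)\ge\rho+2E\rho^2\,\frac{r-\gamma}{r_0}
\ge2E\rho^2\,\frac r{r_0}
\ge2E\rho^2\Big(\frac r{r_0}\Big)^\theta=p(r).
$$
The second inequality uses $2E<1$ and $\gamma<r_0$.

\emph{Upper bound.} Put $P(t)=p((1+\gamma)t)/(1-\rho)$ and $\tau_n=2\gamma^n/(1-\gamma^2)$. Then $P(\tau_n)=2\rho^n/(1-\rho^2)$, so the chord of $P$ over $[\tau_{n+2},\tau_n]$ has slope $(\rho/\gamma)^n$. Given $(d_n)$ as in \eqref{eq:omega}, let
$$
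t_n=d_n\gamma^n+d_{n+2}\gamma^{n+2}+\cdots\le\tau_n .
$$
Both endpoints of $[t_{n+2},t_n]$ are at most the corresponding endpoints of $[\tau_{n+2},\tau_n]$. By concavity, $P(t_n)-P(t_{n+2})\ge d_n\rho^n$. Summing over odd $n$ gives
$$
d_1\rho-d_2\rho^2+\cdots\le\sum_{n\text{ odd}}d_n\rho^n\le P(t_1)\le P(r).\qedhere
$$
\end{proof}

\subsection{All Slices are Intervals}

The hypothesis of Lemma~\ref{lem:gap} is a condition on every $x$. We show that it follows from the single inequality $u(1)\ge1$.

\begin{proposition}\label{prop:intervals}
Suppose that $\gamma\le2^{-1/2}$ and $u(1)\ge1$. Then every slice $S(x)$ is an interval, and $S(x)$ meets $1+S(x-1)$ for every $x\in[-N,M]$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gap} it is enough to show that the hulls $[-u(-x),u(x)]$ and $[1-u(1-x),1+u(x-1)]$ intersect for $x\in[-N,M]$. This amounts to
$$
u(-x)+u(x-1)\ge-1\qquad\text{and}\qquad u(x)+u(1-x)\ge1 .
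$$
The first sum is at least $E/M>0$ by Lemma~\ref{lem:monotone}. The second is symmetric under $x\mapsto1-x$, so we may assume $x\ge0$.

\emph{Case 1: $0\le x\le1$.} Take an expansion $(a_n)$ of $1$ attaining $u(1)$, and write $a_n=b_n-c_n$ with $b_n,c_n\in\{0,1\}$. Put $t=\sum c_n\gamma^n$, so that $t+1=\sum b_n\gamma^n$. The number $t+x$ lies in $[0,M]$ and therefore has an expansion $(e_n)$ with digits $0$ and $1$. Then $(e_n-c_n)$ is an expansion of $x$, $(b_n-e_n)$ is an expansion of $1-x$, and their sum is $(a_n)$. Hence $u(x)+u(1-x)\ge u(1)\ge1$.

\emph{Case 2: $x=1+s$ with $0\le s\le N$.} The lower bound of Lemma~\ref{lem:tip} gives
$$
u(1+s)\ge-E+p(N-s).
$$
Put $r=\gamma N+s$. The assumption on $\gamma$ gives $r\le2M\gamma^2$, because
$$
2M\gamma^2-(1+\gamma)N=1-2\gamma^2\ge0 .
$$
Since $-s=-\gamma+\gamma^2+\gamma^2(M-r/\gamma^2)$, we can expand $-s$ by the digits $-1,1$ followed by any expansion of $M-r/\gamma^2$. Therefore
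$$
u(-s)\ge\rho+\rho^2+\rho^2\big(-E+p(r/\gamma^2)\big)=\rho+\rho E+p(\gamma N+s).
$$
Add the two estimates. Using the subadditivity of $p$, and then the upper bound of Lemma~\ref{lem:tip} at $N$, we obtain
\begin{align*}
u(1+s)+u(-s)&\ge\rho-(1-\rho)E+p\big((1+\gamma)N\big)\\
&\ge\rho+(1-\rho)\big(\omega(N)-E\big)\\
&=\rho+(1-\rho)\,u(1)\ \ge\ 1.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The condition in the theorem says precisely that $u(1)\ge1$. It is clearly necessary. If $\gamma>2^{-1/2}$, then $(\gamma,\rho)\in\N_-$ by Lemma~\ref{lem:trivial}. If $\gamma\le2^{-1/2}$ and $u(1)\ge1$, then $S(1)=[-u(-1),u(1)]$ by Proposition~\ref{prop:intervals}. Since $u(-1)\ge E/M>0$, this interval contains $1$.
\end{proof}

\subsection{Regular Closedness}

A digit with remainder $\pm M$ may cease to be admissible when $\gamma$ is perturbed, so $u$ could drop suddenly. Proposition~\ref{prop:intervals} rules this out, because it shows that such digits are not needed.

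\begin{lemma}\label{lem:open}
Suppose that $\gamma\le2^{-1/2}$ and $u(1)>1$. Then $u(1)>1$ for all parameters $(\gamma',\rho')$ sufficiently close to $(\gamma,\rho)$.
\end{lemma}

\begin{proof}
The definition of $u$ and the recursion \eqref{eq:u} make sense for all nearby parameters. For $|x|\le M$, let $u_*(x)$ be the infimum of $\liminf_j u_{\gamma_j,\rho_j}(z_j)$ over all sequences $(\gamma_j,\rho_j,z_j)\to(\gamma,\rho,x)$ with $|z_j|\le\gamma_j/(1-\gamma_j)$. Put
$$
\Delta=\sup_{|x|\le M}\big(u(x)-u_*(x)\big)\in[0,\infty).
$$
It suffices to show that $\Delta=0$.

If $x=\pm M$, then by compactness any expansions of the $z_j$ converge digit by digit to the unique expansion of $x$. Hence $u_*(x)=u(x)$.

Let $|x|<M$. We claim that the maximum in \eqref{eq:u} is attained by a digit with $|\beta x-a|<M$. Suppose that a maximizing digit has $\beta x-a=M$. Then $a<1$, so $a+1$ is an admissible digit, with remainder $N\in(0,M)$. By Proposition~\ref{prop:intervals}, the one-point set $S(M)$ is contained in $1+S(N)$. So the piece of $S(x)$ belonging to $a$ lies inside the piece belonging to $a+1$, and $a+1$ is maximizing too. The case $\beta x-a=-M$ is symmetric.

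A digit with $|\beta x-a|<M$ stays admissible under small perturbations. Thus
$$
u_*(x)\ge\rho\big(-a+u_*(a-\beta x)\big)\ge u(x)-\rho\Delta .
$$
It follows that $\Delta\le\rho\Delta$, so $\Delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\frac12<\gamma<1$ define
$$
\varrho(\gamma)=\min\{\rho\in[\gamma,1):\ (\gamma,\rho)\in\N_-\}.
$$
The minimum exists by Lemma~\ref{lem:trivial} and closedness. By that lemma and \eqref{eq:anti},
\begin{equation}\label{eq:bounds}
\gamma<\varrho(\gamma)\le\frac1{2\gamma}\ \text{ if }\gamma<2^{-1/2},\qquad
\varrho(\gamma)=\gamma\ \text{ if }\gamma\ge2^{-1/2}.
\end{equation}
At $\rho=\varrho(\gamma)$ we have $u(1)\ge1$. By \eqref{eq:uw} and the second part of Lemma~\ref{lem:monotone}, $u(1)>1$ for every $\rho>\varrho(\gamma)$. Theorem~\ref{thm:criterion} now gives the stated description of $\N_-$.

The function $\varrho$ is lower semicontinuous because $\N_-$ is closed. By \eqref{eq:bounds} it is continuous at every $\gamma\ge2^{-1/2}$. Let $\gamma<2^{-1/2}$ and $\varrho(\gamma)<\rho<1$. By Lemma~\ref{lem:open} and Theorem~\ref{thm:criterion}, $(\gamma',\rho)\in\N_-$ for all $\gamma'$ near $\gamma$, so $\varrho(\gamma')\le\rho$. This proves upper semicontinuity. Also $\varrho(\gamma)\to1$ as $\gamma\to\frac12$, since $\N_-$ is closed and has no point with $\gamma=\frac12$.

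Let $\Gamma$ be the graph of $\varrho$ over $(\frac12,2^{-1/2}]$ together with its reflection in the diagonal. By \eqref{eq:bounds}, $\Gamma$ is a simple curve in $(0,1)^2$ with endpoints $(\frac12,1)$ and $(1,\frac12)$. Its points are limits of points outside $\N_-$. All other points of $\N_-$ are interior, by the continuity of $\varrho$ and Lemma~\ref{lem:trivial}. Hence $\N_-$ consists of $\Gamma$ and one of the two components of $(0,1)^2\setminus\Gamma$. The remaining assertions follow from the Schoenflies theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
By symmetry and Lemma~\ref{lem:trivial}, we may assume that $\gamma\le\rho=-\lambda$ and $\gamma\le2^{-1/2}$. The polynomial gives an expansion of $1$ with value $1$ at $\lambda$, whose digits vanish after some even index $n$. We may replace this tail by any expansion of $0$. As $u(0)\ge\rho(1+u(-1))>0$, we get
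$$
u(1)\ge1+\rho^nu(0)>1.
$$
By Lemma~\ref{lem:open} and Theorem~\ref{thm:criterion}, all nearby points with $\gamma'\le\rho'$ lie in $\N_-$. The symmetry of $\N_-$ then shows that $(\gamma,\rho)$ is interior.
\end{proof}

\section{Restricting Outlier Points for Equal Signs}\label{sec:same}

\subsection{Regions Inside the Locus}

Now let $\frac12<\gamma<\lambda<1$. Here we use slices with $G<M$. Since $a_n=\beta x_{n-1}-x_n$, every expansion of $x$ satisfies
$$
\sum_{n\ge1}a_n\lambda^n=x+(\beta\lambda-1)\sum_{n\ge0}x_n\lambda^n .
$$
Let $\mu(x)$ be the minimum of $\sum_{n\ge0}x_n\lambda^n$ over the expansions of $x$ with all remainders in $[-G,G]$.

\begin{lemma}\label{lem:test}
Let $1<G\le\min\{M,\frac32\}$. Suppose that $\mu\le0$ on $[-G,\frac12]$, that $\mu(1)\le0$, and that $\mu(x)+\mu(1-x)\le0$ for $\frac12\le x\le G$. Then $(\gamma,\lambda)\in\N$.
\end{lemma}

\begin{proof}
The convex hull of $S_G(x)$ is $x+(\beta\lambda-1)[\mu(x),-\mu(-x)]$. So the hypothesis of Lemma~\ref{lem:gap} reads
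$$
\mu(x)+\mu(1-x)\le0,\qquad\mu(x-1)+\mu(-x)\le0\qquad(1-G\le x\le G).
$$
The first inequality holds by assumption and symmetry. The second holds because $x-1$ and $-x$ are at most $\frac12$. Thus $S_G(1)$ is an interval, and it contains $1$ because $\mu(\pm1)\le0$.
\end{proof}

Lemma~\ref{lem:test} yields the following two families of rectangles. The estimates are carried out in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:corner}
Let $\frac12<\gamma\le0.6$, and let $k$ be a positive integer with $\gamma^{k+1}<\gamma-\frac12$. Then $(\gamma,\lambda)\in\N$ whenever $1-\frac1{4k^2}\le\lambda<1$.
\end{lemma}

\begin{lemma}\label{lem:rectangles}
The locus $\N$ contains the rectangles
$$
[0.60,0.61]\times[0.799,1),\quad[0.61,0.63]\times[0.785,1),\quad[0.63,0.66]\times[0.759,1).
$$
\end{lemma}

\subsection{Outlier Points}

We use two earlier results.

\begin{lemma}[{Rosler \cite[Lemmas~6.3 and~6.4]{Ros24}}]\label{lem:rosler}
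Let $(\gamma,\lambda)$ be an outlier with $0<\gamma<\lambda$, and let $f\in\B$ vanish at $\gamma$ and $\lambda$. Then $\lambda$ is a zero of even order, and the coefficients of $f$ are eventually all $1$ or eventually all $-1$.
\end{lemma}

\begin{lemma}[{Solomyak \cite[Proposition~2.5 and its table]{Sol15}}]\label{lem:solomyak}
There is a decreasing function $\psi$ on $(\frac12,0.72]$ with the following property. If $f\in\B$ vanishes at $\gamma\in(\frac12,0.72]$ and has at least three zeros in $(0,\lambda]$, counted with multiplicity, then $\lambda\ge\psi(\gamma)$. The values of $\psi$ at $0.61$, $0.63$, $0.67$, $0.69$, $0.71$ exceed $0.799$, $0.785$, $0.759$, $0.747$, $0.736$, respectively.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
By Theorem~\ref{thm:main} and symmetry, we may assume $\frac12<\gamma<\lambda$. Lemma~\ref{lem:trivial} gives $\gamma\lambda<\frac12$, so $\gamma<0.71$. By Lemmas~\ref{lem:rosler} and~\ref{lem:solomyak}, $\lambda\ge\psi(\gamma)$.

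The products $0.66\cdot0.759$, $0.67\cdot0.747$ and $0.69\cdot0.736$ all exceed $\frac12$, so $\gamma<0.66$. If $\gamma\ge0.6$, then the point lies in a rectangle of Lemma~\ref{lem:rectangles} and is not an outlier. Hence $\gamma<0.6$ and $\lambda>0.799$.

Let $k=\lfloor1/(2\sqrt{1-\lambda})\rfloor\ge1$. If $\gamma^{k+1}<\gamma-\frac12$, then this inequality also holds near $\gamma$, and Lemma~\ref{lem:corner} places the point in a rectangle contained in $\N$. Therefore
$$
\gamma-\tfrac12\le\gamma^{k+1}<e^{-(k+1)/2}<\exp\Big(-\frac1{4\sqrt{1-\lambda}}\Big).
$$

For the arithmetic assertions, take $f$ as in Lemma~\ref{lem:rosler}, with all coefficients equal to $\varepsilon=\pm1$ from the index $K$ on. Then $F(x)=(1-x)f(x)$ is an integer polynomial with coefficients of modulus at most $2$, and $F(0)=1$, $F(1)=\varepsilon$. Let $Q\in\Z[x]$ be the primitive minimal polynomial of $\lambda$. As $\lambda$ is a multiple zero, Gauss's lemma shows that $Q^2$ divides $F$ in $\Z[x]$. The square of the leading coefficient of $Q$ divides $2$, so that coefficient is $\pm1$. Likewise $Q(0)=\pm1$ and $Q(1)=\pm1$. Hence $\lambda$ and $1-\lambda$ are units. Finally, for $x>1$,
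$$
\frac{\varepsilon F(x)}{1-x}\le\sum_{n=0}^{K-1}x^n+\frac{x^K}{1-x}=\frac1{1-x}<0,
$$
so $Q$ has no zero in $(1,\infty)$.
\end{proof}

\section{Further Questions}\label{sec:questions}

Rosler's conjecture remains open in the regions of Theorem~\ref{thm:outliers}. The argument of Section~\ref{sec:opposite} does not carry over, because for $\frac12<\gamma<\lambda$ the hypothesis of Lemma~\ref{lem:gap} always fails when $G=M$. Indeed, every expansion of $M-1$ has the form $(1-d_n)$ with $d_n\ge0$ and $\sum d_n\gamma^n=1$. Then $\sum d_n\lambda^n>1$, so $1+S_M(M-1)$ lies strictly below $S_M(M)$. A finer numerical analysis should lower the bound $\gamma<0.6$. We do not know whether estimates alone can reach $\gamma=\frac12$, or whether the arithmetic of $\lambda$ has to be used.

For opposite signs the remaining questions are geometric. What is the best modulus of continuity of $\varrho$, and what is the Hausdorff dimension of its graph? One may also ask whether Theorem~\ref{thm:main} has an analogue for three or more maps with equally spaced collinear translations.

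\section{Additional Proofs}\label{sec:proofs}

In both proofs $1<G<M$ and $G\le\frac32$, and we put $J=[-G,1-G]$. The intervals $J-1$, $J$, $J+1$ cover $[-G-1,2-G]$. Consequently:
\begin{equation}\label{eq:enter}
\text{if }-G\le x\le\gamma(2-G),\text{ then }\beta x-a\in J\text{ for some digit }a.
\end{equation}
Repeated use of the digit $1$ produces the decreasing sequence
$$
y_0(x)=x,\qquad y_n(x)=\beta y_{n-1}(x)-1=M-\beta^n(M-x).
$$

\begin{proof}[Proof of Lemma~\ref{lem:corner}]
We have $k\ge2$, since $\gamma^2>\gamma-\frac12$. Take $G=\frac12(1+M)\le\frac54$. Then $G-1=M-G=N/2$, and the hypothesis on $k$ says that $\beta^kN/2>M$.

Expand $x\in[-G,G]$ as follows. Use the digit $1$ while the remainder is positive. After that, use \eqref{eq:enter} to keep all further remainders in $J$, choosing the digit $0$ whenever it does so. Since $y_k(G)<0$, we have $x_k\le0$, and $x_n\in J$ for $n>k$.

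Among any $k$ consecutive remainders in $J$, one is less than $-\gamma G<-\frac12$. Otherwise the digit $0$ would be used $k$ times in a row, producing a remainder of modulus at least $\beta^k(G-1)>M$. Now $1-\lambda^k\le\frac1{4k}$ and $\lambda^{2k}\ge1-\frac1{2k}\ge\frac34$, so
$$
\mu(x)\le kG-\frac{\lambda^{2k}}{2(1-\lambda^k)}\le\frac54k-\frac32k<0 .
$$
This holds for all $x\in[-G,G]$, and Lemma~\ref{lem:test} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rectangles}]
On each rectangle $[\gamma_1,\gamma_2]\times[\lambda_0,1)$ we use the constants $G$ and $m$ in the table below. Put
$$
A=\frac m{1-\lambda},\qquad c=1+\beta\lambda+\beta^2\lambda^2 .
$$
Let $\chi(y)=y+m$ for $y>1-G$, and $\chi(y)=0$ otherwise. As $m>G-1$, the function $\chi$ is non-decreasing. If $j$ is the first index with $y_j(x)\le1-G$, define
$$
\bar\mu(x)=\sum_{n<j}y_n(x)\lambda^n-\lambda^jA=\sum_{n\ge0}\chi(y_n(x))\lambda^n-A .
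$$
The second expression shows that $\bar\mu$ is non-decreasing.

\emph{Step 1: four inequalities.} Set
\begin{align*}
m_2&=\frac{G(\gamma^2+\gamma\lambda)}{1+\lambda},&
m_3&=\frac{(G-1)\,c}{1+\lambda+\lambda^2},\\
B_1&=\sum_{n=0}^3y_n(1)\lambda^n-\lambda^4A,&
B_2&=\bar\mu(G)-A .
\end{align*}
We claim that $m_2,m_3>m$ and $B_1,B_2<0$ on the whole rectangle. The table gives $m_3$ at $(\gamma_2,\lambda_0)$ and the other three quantities at $(\gamma_1,\lambda_0)$, rounded to four decimals. In computing $B_2$, the index $j$ is $6$, $6$ and $5$, respectively.
$$
\begin{array}{cc|cc|cccc}
[\gamma_1,\gamma_2]&\lambda_0&G&m&m_2&m_3&B_1&B_2\\ \hline
{}[0.60,0.61]&0.799&1.36&0.59&0.6346&0.5946&-0.0083&-0.1099\\
{}[0.61,0.63]&0.785&1.40&0.63&0.6674&0.6328&-0.0268&-0.0694\\
{}[0.63,0.66]&0.759&1.47&0.69&0.7313&0.6989&-0.0277&-0.0467
\end{array}
$$
These corners are the only points that need checking. Both $m_2$ and $m_3$ are averages of increasing sequences with weights $\lambda^i$, so they increase with $\lambda$. Moreover $m_2$ increases with $\gamma$, and $m_3$ decreases with $\gamma$.

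The polynomials $y_1(1),y_2(1),y_3(1)$ increase with $\beta>1$, and hence so does $B_1$. If $y_n(G)>1-G$, then all earlier terms are positive, so $y_n(G)$ does not decrease when $\beta$ increases. Hence $B_2$ is non-decreasing in $\beta$. Finally, $B_1$ and $B_2$ are power series in $\lambda$ whose coefficients change sign once, from positive to negative. Such a series, if negative at $\lambda_0$, is negative on $[\lambda_0,1)$. This proves the claim.

\emph{Step 2: $\mu\le-A$ on $J$.} Let $i\ge1$ and $0\le s\le\gamma^{i-1}G$. Starting from $-s$, use the digit $0$ exactly $i-1$ times and then apply \eqref{eq:enter}. This gives
\begin{equation}\label{eq:climb}
\mu(-s)\le-s\sum_{n<i}(\beta\lambda)^n+\lambda^i\sup_J\mu .
\end{equation}
For $s\in[G-1,G]$, choose $i=3$ if $s\le\gamma^2G$, $i=2$ if $\gamma^2G<s\le\gamma G$, and $i=1$ otherwise. Since $m_3>m$ and $\gamma G>m_2>m$, in each case
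$$
s\sum_{n<i}(\beta\lambda)^n\ge m\sum_{n<i}\lambda^n=(1-\lambda^i)A .
$$
Thus $\mu(-s)+A\le\lambda^i(\sup_J\mu+A)$, which forces $\sup_J\mu+A\le0$.

\emph{Step 3: $\mu\le\bar\mu$ on $[-G,G]$.} On $J$ this is Step 2. For $x>1-G$, use the digit $1$ until the remainder is $y_{j-1}(x)$. This remainder is at most $\gamma(2-G)$, so by \eqref{eq:enter} the next one can be placed in $J$. Then apply Step 2.

\emph{Step 4: the hypotheses of Lemma~\ref{lem:test}.} On all three rectangles we have $A>2.8$, $\lambda\ge0.759$, and
\begin{gather*}
-0.25<y_1(\tfrac12)<0,\qquad 0<y_1(1)\le\tfrac23,\\
-0.22<y_2(1)\le\tfrac19,\qquad -1.34<y_3(1)<-0.81 .
\end{gather*}
In particular $y_3(1)\in J$, so $\mu(1)\le B_1<0$. Furthermore,
$$
\bar\mu(\tfrac12)\le\tfrac12-\lambda^2A<-1.1,\qquad
\bar\mu(1)\le\tfrac{16}9-\lambda^3A<0.6 .
$$
Since $\bar\mu$ is non-decreasing, it follows that $\mu<0$ on $[-G,\frac12]$ and that $\mu(x)+\mu(1-x)<0$ for $\frac12\le x\le1$.

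It remains to treat $x=1+s$ with $0\le s\le G-1$. For such $x$ the terms $y_0,y_1,y_2$ all exceed $1-G$, so $\bar\mu(G)-\bar\mu(x)\ge c\,(G-x)$. Using $B_2<0$ and $m_3>m$, we get
$$
\mu(1+s)\le A-c\,(G-1)+cs\le\lambda^3A+cs .
$$
In each row of the table $G-1<\gamma_1^2G$. So \eqref{eq:climb} with $i=3$ and Step 2 give $\mu(-s)\le-cs-\lambda^3A$. Hence $\mu(1+s)+\mu(-s)\le0$, and Lemma~\ref{lem:test} applies.
\end{proof}

\end{document}
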